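# Stability of self-similar Keller–Segel blowup in every dimension and in the sharp range of Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the explicit self-similar blowup solution of the parabolic–elliptic Keller–Segel system is stable, without symmetry assumptions, in every dimension $d\ge3$. For $d\ge4$ even radial stability was known only conditionally. Stability holds in $L^p$ exactly when $d/2\le p<\infty$. The spectral gap of the linearization is $4/d^2+O(d^{-3})$ as $d\to\infty$. The proof of mode stability is a maximum principle and uses no numerics.

## 1. Introduction

Let $d\ge3$, and let $\mathcal V=\nabla\Delta^{-1}$ be convolution with $x/(|\mathbb S^{d-1}||x|^d)$. The Keller–Segel system on $\mathbb R^d$ is
$$\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\,\mathcal V\rho).\tag{1}$$
Brenner, Constantin, Kadanoff, Schenkel and Venkataramani [B] found the solution
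$$\rho_*(t,x)=\frac1{1-t}\,Q\Big(\frac x{\sqrt{1-t}}\Big),\qquad Q(y)=\frac{4(d-2)(2d+|y|^2)}{(2(d-2)+|y|^2)^2},$$
and gave numerical evidence for its radial stability.

### Previous results

- Glogić and Schörkhuber [GS] proved stability for $d=3$ under radial perturbations small in $H^3$.
- Collot and Zhang [CZ] proved radial stability in $L^\infty$ for $d=3$. For $d\ge4$ their theorem assumes that the scaling mode is the only non-decaying radial mode, which had only been observed numerically.
- Li and Zhou [LZ] proved nonradial stability for $d=3$ in $H^2$. Their spectral analysis uses the numerical values of two integrals. They expect the result to hold in higher dimensions, and they leave $L^\infty$ stability open.
- Li, Sun and Zhang [LSZ] proved finite-codimensional nonradial stability of other, highly excited profiles, again for $d=3$.

### New results

We use the standard local theory. It follows by Kato's iteration [K] from
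$$\|e^{t\Delta}\nabla\cdot(f\mathcal Vg)\|_q\lesssim t^{-d/(2q)}\|f\|_q\|g\|_q,\qquad d/2<q<d.$$
Data in $L^q$ have a unique maximal mild solution in $C([0,T);L^q)$. Data in $Q+L^{d/2}$ have one in $C((0,T);L^q)$ with $q=2d/3$ and $t^{1/4}\|\rho(t)\|_q\to0$ as $t\to0$. For $t>0$ the solution and all its spatial derivatives lie in $L^q\cap L^\infty$, and it continues as long as $\|\rho(t)\|_q$ stays bounded. If $\rho(0)-Q\in L^p$ with $d/2\le p<\infty$, then $\rho-Q\in C([0,T);L^p)$.

Call a real function *admissible* if it lies in $L^q$ for some $q\in[d/2,d)$. This condition only gives meaning to (1). No bound on that norm is assumed.

The number $\gamma_d>0$ in the first theorem is defined in Theorem C.

**Theorem A (stability).** Let $d\ge3$, $d/2\le p<\infty$, $0<\gamma<\gamma_d$ and $\gamma'=\min\{\gamma,1-\frac d{2p}\}$. There are $\delta,C,C_k>0$ with the following property. If $\varepsilon_0$ is admissible and $\nu:=\|\varepsilon_0\|_p\le\delta$, then the solution with data $Q+\varepsilon_0$ blows up at a time $T$ with $|T-1|\le C\nu$. There is a continuous curve $a:[0,T]\to\mathbb R^d$ such that
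$$\rho(t,x)=\frac1{T-t}\,\big(Q+\varepsilon(t)\big)\Big(\frac{x-a(t)}{\sqrt{T-t}}\Big),$$
where
$$\|\varepsilon(t)\|_p\le C\nu(T-t)^{\gamma'}\quad(0\le t<T),\qquad \|\varepsilon(t)\|_{W^{k,\infty}}\le C_k\nu(T-t)^{\gamma}\quad(\tfrac12\le t<T,\ k\ge0).$$
If $p<d$, one can take $a\equiv x_0$ with $|x_0|\le C\nu$, and also $\|\varepsilon(t)\|_{W^{k,p}}\le C_k\nu(T-t)^{\gamma'}$ for $t\ge\frac12$.

The case $d=3$, $p=2$ gives the main theorem of [LZ] with smallness required only in $L^2$. The case $p=d/2$ is scaling-critical. For $p>d/2$ the neighbourhood contains nonnegative functions in $C_c^\infty$, so by scaling this stable blowup occurs at every finite positive mass.

**Theorem B (the range of $p$ is sharp).** Let $d\ge3$.

(a) If $1\le p<d/2$, there are $0\le\varepsilon_n\in C_c^\infty$ with $\|\varepsilon_n\|_p\to0$ such that the blowup times for $Q+\varepsilon_n$ tend to $0$.

(b) There are $0\le\varepsilon_n\in C_c^\infty$ tending to $0$ in every $W^{k,\infty}$, and $t_0>0$, such that the solutions $\rho_n$ with data $Q+\varepsilon_n$ exist on $[0,t_0]$ and
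$$\liminf_{n\to\infty}\ \inf_{\mu>0,\ a\in\mathbb R^d}\big\|\rho_n(t)-\mu^2Q(\mu(\cdot-a))\big\|_\infty>0\qquad(0<t\le t_0).$$

Thus, without symmetry, $L^\infty$-small perturbations need not stay close to the orbit of $Q$. We make no claim about the later behaviour of these solutions.

In self-similar variables the linearization at $Q$ is
$$Lf=L_0f+\nabla\cdot(f\,\mathcal VQ+Q\,\mathcal Vf),\qquad L_0=\Delta-\tfrac12y\cdot\nabla-1.$$
Its sign is opposite to that in [LZ]. With $\Lambda=2+y\cdot\nabla$, the symmetries give $L\Lambda Q=\Lambda Q$ and $L\partial_jQ=\frac12\partial_jQ$. Let $\mathcal U$ be the span of these $d+1$ functions. Let $\mathcal C$ be the class of smooth complex functions that are $o(1/|y|)$ at infinity and lie in $L^q$ for some $1<q<d$.

**Theorem C (mode stability).** For every $d\ge3$ there is $\gamma\in(0,\frac14]$ such that
$$f\in\mathcal C,\quad \operatorname{Re}\lambda>-\gamma,\quad (L-\lambda)f\in\mathcal U\quad\Longrightarrow\quad f\in\mathcal U.\tag{2}$$
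Let $\gamma_d$ be the largest such $\gamma$. Then $\gamma_d\ge4/(d+4)^2$ for $d\ge8$. For large $d$ there is an eigenfunction in $\mathcal C$ of angular degree $2$ with real eigenvalue $-4/d^2+O(d^{-3})$. Hence $\gamma_d=4/d^2+O(d^{-3})$.

The non-decaying radial modes in [CZ, Section 3] are $O(|y|^{-2})$, so (2) also proves the hypothesis made there for $d\ge4$.

### Method and credit

We use the generalized partial mass of [LZ] in every angular sector. In degrees $0$ and $1$ we divide by the symmetry mode and differentiate. This is a form of the supersymmetric reduction of [GS] and of the wave operator of [LWZ, LZ].

The new observation is that the same divisor works in every degree $l$, with an error proportional to $l(l-1)$ and of favourable sign. This yields a comparison principle that is asymptotically sharp as $d\to\infty$.

For $p\ge d$ the velocity is not controlled by the small norm. We handle this by splitting the perturbation in two, and then use the usual Brouwer shooting argument, as in [CZ, LZ]. Theorem B(b) rests on the unboundedness of Riesz transforms on $L^\infty$, in the spirit of [EM].

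## 2. Mode stability

### 2.1 Reduction to one variable

Put
$$\kappa=\frac{d-2}2,\qquad s=\frac{|y|^2}4,\qquad z=\kappa+s,\qquad w=\frac1z,\qquad \eta=\kappa w\in(0,1].$$
In Sections 2 and 3, primes denote $d/ds$. We have $w'=-w^2$, $sw=1-\eta$, and
$$W:=\mathcal VQ=wy,\qquad Q=dw+2sw'=2\kappa(w+w^2).$$

Let $f\in\mathcal C$. Then $\mathcal Vf$ vanishes at infinity, so $\mathcal Vf=\nabla\Phi$ with $\Phi$ smooth and $o(|y|)$. Fix a homogeneous harmonic polynomial $H$ of degree $l$. The components of $f$ and $\Phi$ along this spherical harmonic are $Hg(s)$ and $H\psi(s)$, with $g,\psi\in C^\infty[0,\infty)$. Set
$$b=\frac d2+l,\qquad D=s\partial_s+b,\qquad \varphi=\psi'=w^2u.$$
The equation $\Delta\Phi=f$ gives $g=D\varphi$. The operator $D$ is invertible on $C^\infty[0,\infty)$, with $D^{-1}g=\int_0^1\theta^{b-1}g(\theta s)\,d\theta$.

Since $g=o(s^{-(l+1)/2})$, the same bound holds for $\varphi$ and for $s\varphi'=g-b\varphi$. Therefore
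$$u=o(z^{(3-l)/2}),\qquad u'=o(z^{(1-l)/2}).\tag{3}$$
For $l\ge1$ we have $\psi\to0$, so $\psi=-Ju$, where $Ju(s)=\int_s^\infty w^2u$. Define
$$\xi=\frac{w(\theta s)}{w(s)}=\frac1{\eta+(1-\eta)\theta}\in[1,\theta^{-1}],\qquad Ku(s)=\int_0^1\theta^{b-1}\xi^2\,Ju(\theta s)\,d\theta .$$

**Lemma 1.** The component of $Lf$ along $H$ is $H\,D(w^2\mathcal A_lu)$, where
$$\mathcal A_lu=su''+(b-1-s+2\eta)u'+\big(1-\tfrac l2-lw\big)u+l\,Ju-l(l-1)Ku.\tag{4}$$
Terms with coefficient zero are omitted. Moreover $(\mathcal A_lu)'=\mathcal B_lu'-l(l-1)(Ku)'$, where
$$\mathcal B_lv=sv''+(b-s+2\eta)v'-\big(\tfrac l2+lw+2\kappa w^2\big)v.$$

*Proof.* The component is $H$ times
$$sg''+(b-s+2sw)g'+\big(2Q+lw-\tfrac l2-1\big)g+Q'\big(s\varphi+\tfrac l2\psi\big).$$
From $Q=dw+2sw'$ and $g=D\varphi$ we obtain
$$\begin{aligned}
sg''+(b-s)g'&=D(g'-s\varphi'),\\
2swg'+(Q+2lw)g&=D(2wg),\\
(Q-lw)g+sQ'\varphi&=D((Q-lw)\varphi)+lsw'\varphi,\\
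sw'\varphi+\tfrac12Q'\psi&=D(w'\psi)-(l-1)w'\psi .
\end{aligned}$$
So the expression equals
$$D\Big[s\varphi''+(b+1-s+2sw)\varphi'+\big(Q+(d+l)w-\tfrac l2-1\big)\varphi+lw'\psi\Big]-l(l-1)w'\psi .$$
Substitute $\varphi=w^2u$, $w'\psi=w^2Ju$ and $D^{-1}(w^2Ju)=w^2Ku$. The coefficient of $w^2u'$ is $b+1-s-2sw=b-1-s+2\eta$. The coefficient of $w^2u$ is
$$6sw^2-2w(b+1-s+2sw)+Q+(d+l)w-\tfrac l2-1=1-\tfrac l2-lw.$$
This proves (4). The last assertion follows by differentiation, using $(Ju-wu)'=-wu'$. ∎

We have $\Lambda Q=-4\kappa\Delta w$ and $\partial_jQ=\Delta(y_jw)$. Thus $\mathcal U$ corresponds exactly to constant $u$ in degrees $0$ and $1$. The hypothesis $(L-\lambda)f\in\mathcal U$ now gives
$$\mathcal B_lu'=\lambda u'\quad(l=0,1),\qquad \mathcal A_lu=\lambda u\quad(l\ge2).$$
To prove (2) we must show that $u'=0$ in the first case and $u=0$ in the second.

### 2.2 A comparison principle

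Let $l\ge2$ and $I_k=\int_0^1\theta^{b-1}\xi^k\,d\theta$. Then $I_k$ is nondecreasing in $k$, and $I_k\le1/(b-k)$ for $0\le k<b$. Write
$$Ku=I_2\,Ju+Ru,\qquad Ru(s)=\int_0^1\theta^{b-1}\xi^2\Big(\int_{\theta s}^sw^2u\Big)d\theta .$$
The nonlocal part of $\mathcal A_l$ is
$$l\big(1-(l-1)I_2\big)J-l(l-1)R.$$
Both $J$ and $R$ have nonnegative kernels. The coefficient of $J$ is positive because $b-2>l-1$. Let $\mathcal A_l^+=\mathcal A_l+2l(l-1)R$ be the operator obtained by reversing the sign of the $R$ term.

**Lemma 2.** Let $h\in C^2[0,\infty)$ be positive, with $h=O(z^{1/2})$ and $\mathcal A_l^+h\le-\gamma h$. If $\mathcal A_lu=\lambda u$, $u=o(h)$ and $\operatorname{Re}\lambda>-\gamma$, then $u=0$. The same holds with $\mathcal B_l$ ($l\ge0$) in place of both operators, with no growth restriction on $h$.

*Proof.* Suppose $u\ne0$. After multiplying $u$ by a complex constant, we have $|u|\le h$ and $u(s_0)=h(s_0)$ for some $s_0\ge0$. So $h-\operatorname{Re}u$ has minimum $0$ at $s_0$.

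The local part of the operator, applied to $h-\operatorname{Re}u$, is nonnegative at $s_0$. This includes $s_0=0$, where the second-order coefficient vanishes and the first-order coefficient is positive. Also $|Ju|\le Jh$ and $|Ru|\le Rh$. Hence
$$\operatorname{Re}\lambda\;h(s_0)=\operatorname{Re}\mathcal A_lu(s_0)\le\mathcal A_l^+h(s_0)\le-\gamma h(s_0),$$
a contradiction. The proof for $\mathcal B_l$ is the same. ∎

For $0\le\sigma\le\frac12$ we have $Jz^\sigma=z^{\sigma-1}/(1-\sigma)$ and $Rz^\sigma=(I_{3-\sigma}-I_2)Jz^\sigma$. Therefore
$$\frac{\mathcal A_l^+z^\sigma}{z^\sigma}=1-\frac l2-\sigma+\frac1z\Big[\sigma(d+l-2+2\eta)-\sigma(1-\sigma)(1-\eta)+\frac{l\sigma-l(l-1)(2I_2-I_{3-\sigma})}{1-\sigma}\Big].\tag{5}$$
In particular, with $E=2I_2-I_3$,
$$\mathcal A_l^+1=1-\tfrac l2-l(l-1)wE.\tag{6}$$

**Lemma 3.** If $b\ge4$, then $E>0$. If $b\ge6$, then $E\ge1/b$. If $d=3$ and $l=2$, then
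$$E\ge\frac{2z(8-z)}{3P},\qquad I_{5/2}\le2I_2,\qquad\text{where }P=z^2+12z+8.$$

*Proof.* Since $\theta\partial_\theta\xi=-\xi+\eta\xi^2$, integrating $\partial_\theta(\theta^b\xi^k)$ over $[0,1]$ gives
$$(b-k)I_k+k\eta I_{k+1}=1.\tag{7}$$
Take $k=3$ and use $I_4\ge I_3$ to get $I_3\le1/(b-3+3\eta)$. Then $k=2$ gives
$$E=\frac{2-(b-2+4\eta)I_3}{b-2}\ge\frac{b-4+2\eta}{(b-2)(b-3+3\eta)}.$$
This is positive for $b\ge4$. It is at least $1/b$ for $b\ge6$, because
$$b(b-4+2\eta)-(b-2)(b-3+3\eta)=(b-6)(1-\eta).$$

For $d=3$ and $l=2$ we have $b=\frac72$ and $\eta=1/(2z)$. By (7), $I_2=\frac23(1-I_3/z)$. From $(\xi-2)^2\ge0$ we get $I_4\ge4I_3-4I_2$, so (7) with $k=3$ yields $1\ge\frac12I_3+\frac6z(I_3-I_2)$. It follows that
$$I_3\le\frac{2z(z+4)}P,\qquad I_2\ge\frac{2z(z+10)}{3P}.$$
These give the bound on $E$, and also $I_3\le3I_2$. Finally $I_{5/2}\le\frac12(I_2+I_3)\le2I_2$. ∎

### 2.3 Proof of (2) and of the lower bound on the gap

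In each degree we give a barrier $h$ for Lemma 2. The required condition at infinity always follows from (3).

**Degree 0.** Take $h=z+d^2$. By the arithmetic–geometric mean inequality,
$$(\mathcal B_0+\gamma)h=d-1+\gamma d^2-(1-\gamma)z-\frac{(d-2)d^2}{z^2}\le d-1+\gamma d^2-3d\Big[\frac{(1-\gamma)^2(d-2)}{4d}\Big]^{1/3}.$$
For $\gamma=1/d^2$ the bracket is at least $1/27$. For $d\ge8$ and $\gamma=4/d^2$ it is at least $1/8$. In both cases the right side is nonpositive.

**Degree 1.** Take $h=1$. Then $\mathcal B_11\le-\frac12$.

**Degrees $l\ge3$.** Take $h=1$. Since $b\ge\frac92$, (6) and Lemma 3 give $\mathcal A_l^+1\le-\frac12$.

**Degree 2.** It suffices to find a positive $h_0=O(z^{1/2})$ and $\gamma\in[0,\frac12)$ with
$$(\mathcal A_2^++\gamma)h_0<0\quad\text{on }[0,\infty).$$
Indeed, (5) gives $(\mathcal A_2^++\gamma)z^{1/2}\le-cz^{1/2}$ outside a compact set. So for small $\alpha>0$, the function $h=h_0+\alpha z^{1/2}$ satisfies $\mathcal A_2^+h\le-(\gamma+c')h$ with $c'>0$, and $u=o(h)$.

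*For $d\ge4$*, take $h_0=1$ and $\gamma=0$, using (6) and Lemma 3.

*For $d\ge8$*, we can do better. Take $h_0=z^\sigma$ and $\gamma=\sigma=1/b^2=4/(d+4)^2$. Since $2I_2-I_{3-\sigma}\ge E\ge1/b$, the bracket in (5) is at most
$$\sigma(d+2)+\frac{2\sigma-2/b}{1-\sigma}<\frac{\sigma(d+4)-2/b}{1-\sigma}=0.$$

*For $d=3$*, take $\gamma=0$ and $h_0=c_*+\sqrt z$ with $c_*=63/\sqrt8$. By (5) and Lemma 3,
$$z\,\mathcal A_2^+h_0\le\frac{4c_*z(z-8)}{3P}+\sqrt z\Big(\frac{13}4+\frac5{8z}-\frac z2\Big).$$
For $\frac12\le z\le1$, the first term is at most $-15/\sqrt8<-5$ and the second is at most $9/2$. For $z\ge1$, the function $\omega(z)=3P/(8\sqrt z)$ is increasing and $\omega(8)=c_*$. The right side then equals
$$\frac{4z}{3P}(z-8)\big(\omega(8)-\omega(z)\big)+\sqrt z\Big(\frac5{8z}-\frac34\Big)<0 .$$

This proves (2) for all $d\ge3$, and $\gamma_d\ge4/(d+4)^2$ for $d\ge8$. ∎

## 3. The slow mode in high dimension

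We complete the proof of Theorem C. Here $l=2$, so $b=\kappa+3$, and all implied constants are independent of $d$. For continuous real $v$ on $[0,\infty)$ put
$$\|v\|_*=\sup\,\kappa\,\eta^{-3/4}|v|.$$
Note that $\|w\|_*=1$ and $\|w^2\|_*=1/\kappa$.

**Inverting $\mathcal B_2$.** We have
$$z^{3/4}\mathcal B_2z^{-3/4}=\tfrac{21}{16}sw^2-\tfrac34w(b-s+2\eta)-1-2w-2\kappa w^2\le-\tfrac14 .$$
Moreover $\mathcal B_2$ is the radial form, on $\mathbb R^{d+8}$, of $\Delta-(\frac12+w)y\cdot\nabla-c$, where $c=1+2w+2\kappa w^2$. Solving Dirichlet problems on growing balls with this barrier gives an inverse with $\|\mathcal B_2^{-1}F\|_*\le4\|F\|_*$. Uniqueness follows from the maximum principle. The solution $v=\mathcal B_2^{-1}F$ satisfies
$$v'(s)=\int_0^1\theta^{b+1}e^{(1-\theta)s}\xi^2\,(F+cv)(\theta s)\,d\theta,$$
so $F\in C^k[0,\infty)$ implies $v\in C^{k+1}[0,\infty)$.

**The nonlocal term.** Since $\partial_s\xi=w\xi(1-\theta\xi)$,
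$$(Ku)'=\int_0^1\theta^{b-1}\big[2w\xi^2(1-\theta\xi)\,Ju(\theta s)-\theta w^2\xi^4u(\theta s)\big]d\theta.\tag{8}$$
If $|u|\le\eta^{-1/4}$, then $|Ju|\le\frac43w\eta^{-1/4}$. Hence $|(Ku)'|\le4w^2\eta^{-1/4}I_3$, and so $\|(Ku)'\|_*\le4\kappa^{-2}$.

**A fixed point.** Given $v$, let $u=1+\int_0^sv$, so that $|u-1|\le4\|v\|_*\eta^{-1/4}$. The value of (4) at $s=0$ is the affine functional
$$\lambda[v]=(b+1)v(0)-\frac2{\kappa b}+2\Big(1-\frac1b\Big)J(u-1)(0).$$
Its first term is $O(\|v\|_*)$ and its last term is $O(\kappa^{-1}\|v\|_*)$. For large $\kappa$, the map
$$v\mapsto\mathcal B_2^{-1}\big(\lambda[v]v+2(Ku)'\big)$$
therefore preserves the ball $\|v\|_*\le40\kappa^{-2}$ and has Lipschitz constant $O(\kappa^{-2})$ there. Its fixed point is smooth.

With $\lambda=\lambda[v]$, the function $\mathcal A_2u-\lambda u$ vanishes at $0$ and has zero derivative. Thus $\mathcal A_2u=\lambda u$.

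The function $f=H\,D(w^2u)$ is smooth, nonzero and $O(|y|^{-3/2})$, so it lies in $\mathcal C$. Its potential $-H\,Ju$ has gradient tending to zero, so this gradient is $\mathcal Vf$. By Lemma 1, $Lf=\lambda f$.

**The eigenvalue.** By (8) and $1\le\xi\le\theta^{-1}$,
$$(K1)'=w^2\int_0^1\theta^{b-1}(2\xi^3-3\theta\xi^4)\,d\theta=-w^2\big(\kappa^{-1}+O(\kappa^{-2})\big).$$
Also $\mathcal B_2w=-(2\kappa+3+6\eta)w^2$. Hence $\|\mathcal B_2(\kappa^{-2}w)-2(K1)'\|_*=O(\kappa^{-3})$.

The fixed point equation gives $\|\mathcal B_2v-2(K1)'\|_*=O(\kappa^{-4})$. So $\|v-\kappa^{-2}w\|_*=O(\kappa^{-3})$, and
$$\lambda=\frac{b+1}{\kappa^3}-\frac2{\kappa b}+O(\kappa^{-3})=-\frac4{d^2}+O(d^{-3}).\qquad∎$$

## 4. The linear flow

From now on, constants may depend on $d,p,\gamma$. Put $m=4p\ge2d$ and
$$X=\{f:\langle y\rangle f\in L^m\}.$$
Then $X\subset L^q$ whenever $\frac1m\le\frac1q<\frac1m+\frac1d$. This range contains exponents on both sides of $d$, so $\|\mathcal Vf\|_\infty\lesssim\|f\|_X$.

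**Proposition 4.** The operator $L$ generates a $C_0$-semigroup $S(\tau)$ on $X$. There is a bounded projection $\mathbf P$ onto $\mathcal U$, commuting with $S$, such that for $0<\gamma<\gamma_d$
$$\|(1-\mathbf P)S(\tau)f\|_X\lesssim e^{-\gamma\tau}\|f\|_X,\qquad \|(1-\mathbf P)S(\tau)\nabla\cdot F\|_X\lesssim(1+\tau^{-1/2})e^{-\gamma\tau}\|F\|_X .$$
Moreover $\mathbf PS(\tau)\nabla\cdot F=S(\tau)\Pi F$ for a bounded operator $\Pi:X^d\to\mathcal U$.

*Proof.* The semigroup of $L_0$ is
$$S_0(\tau)f(y)=e^{-\tau}(e^{\alpha\Delta}f)(e^{-\tau/2}y),\qquad\alpha=1-e^{-\tau}.$$
The dilation has norm at most $e^{\tau/2+d\tau/(2m)}$ on $X$. Young's inequality gives, for $j=0,1$,
$$\|S_0(\tau)\nabla^jf\|_X\lesssim\alpha^{-j/2}e^{-\tau/4}\|f\|_X,\qquad\|\langle y\rangle S_0(\tau)\nabla^jf\|_{C_0}\lesssim\alpha^{-j/2-d/(2m)}\|f\|_X.\tag{9}$$

The operator $Bf=fW+Q\mathcal Vf$ is bounded from $X$ to $X^d$. Picard iteration solves
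$$S(\tau)=S_0(\tau)+\int_0^\tau S_0(\tau-\tau')\nabla\cdot BS(\tau')\,d\tau'$$
and gives a $C_0$-semigroup. The same equation defines $S(\tau)\nabla\cdot F$ and gives $\|S(\tau)\nabla\cdot F\|_X\lesssim\tau^{-1/2}\|F\|_X$ for $\tau\le1$. By (9), $S(1)f=o(1/|y|)$ for every $f\in X$.

The norm of $1_{|y|>r}B$ tends to $0$ as $r\to\infty$, and $S_0(\tau)\nabla\cdot1_{|y|\le r}$ is compact for $\tau>0$. So $S_0(\tau)\nabla\cdot B$ is compact, and so is $S(\tau)-S_0(\tau)$. The essential growth bound of $S$ is therefore at most $-\frac14$.

Fix $\gamma<\gamma_1<\gamma_d$. By [EN, Corollary IV.2.11 and Theorem V.3.1], the spectrum in $\operatorname{Re}\lambda\ge-\gamma_1$ consists of finitely many eigenvalues of finite algebraic multiplicity, and $S(\tau)=O(e^{-\gamma\tau})$ on the complementary spectral subspace.

The corresponding generalized eigenfunctions lie in the range of $S(1)$ and are smooth by elliptic regularity. So they lie in $\mathcal C$. Applying (2) along each Jordan chain shows that they span exactly $\mathcal U$.

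The second estimate follows by writing $S(\tau)=S(\tau-1)S(1)$ for $\tau\ge1$. Finally, take $\Pi F=(S(1)|_{\mathcal U})^{-1}\mathbf PS(1)\nabla\cdot F$. ∎

## 5. Proof of Theorem A

Increasing $\gamma$ slightly if necessary, assume $\gamma\ne1-\frac d{2p}$. Write $(V)_B$ for the mean of $V$ over the unit ball, and put
$$\widetilde{\mathcal V}g=\mathcal Vg-(\mathcal Vg)_B.$$
The Calderón–Zygmund inequality gives $\|\nabla\mathcal Vg\|_r\lesssim\|g\|_r$. Since $m>d$, the inequalities of Morrey and Hardy give
$$|\widetilde{\mathcal V}g|\lesssim\langle y\rangle^{1-d/m}\|g\|_m,\qquad\|\langle y\rangle^{-1}\widetilde{\mathcal V}g\|_m\lesssim\|g\|_m.\tag{10}$$

Let $d/2\le r\le m$. Poincaré's inequality on dyadic balls gives $\|\widetilde{\mathcal V}g\|_{L^r(|y|<2^j)}\lesssim(1+j)4^j\|g\|_r$. Hence
$$\|\langle y\rangle^{-3}\widetilde{\mathcal V}g\|_r\lesssim\|g\|_r.\tag{11}$$
The inequalities of Hölder and Sobolev give, for any $p_1\ge d/2$,
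$$\int|g|^{r+1}\lesssim\|g\|_{p_1}\big\||g|^{r/2}\big\|_{H^1}^2.\tag{12}$$
The constants are uniform for $r\in[d/2,m]$.

### Step 1. From $L^p$ to $L^m$

Let $q$ be the exponent of the local theory, with $q=p$ if $d/2<p<d$. Solve
$$\dot a=-(\mathcal V\rho(t,\cdot+a))_B,\qquad a(0)=0.$$
The right side is bounded and Lipschitz in $a$, locally uniformly in time. Since $(\mathcal V\rho_*)_B=0$, the function $h=\rho(t,\cdot+a(t))-\rho_*(t)$ satisfies
$$\partial_th=\Delta h+(\mathcal V\rho_*+\widetilde{\mathcal V}h)\cdot\nabla h+(2\rho_*+h)h+\widetilde{\mathcal V}h\cdot\nabla\rho_* .$$

Test with $|h|^{r-2}h$ for $r\in\{p,q,m\}$. The drift enters only through its divergence $\rho_*+h$. By (11) and (12), for $0<t\le\frac14$ and as long as $\|h\|_p$ is small,
$$\frac d{dt}\|h\|_r^r+c\big\||h|^{r/2}\big\|_{H^1}^2\le C\|h\|_r^r .$$
With $r=p$, this keeps $\|h\|_p\lesssim\nu$. With $r=q$, it shows that the solution exists beyond $t=\frac14$. With $r=m$, interpolating $L^m$ between $L^p$ and $L^{md/(d-2)}$ shows that $Y=\nu^{-m}\|h\|_m^m$ satisfies $Y'+cY^{1+\beta}\le CY$ for some $\beta>0$. Hence $\|h(\frac14)\|_m\lesssim\nu$.

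Increase $q$ so that $2\le q<d$ and $\frac1q<\frac1d+\frac1m$. Restart at $t=\frac14$, translate and rescale. After multiplying $\nu$ by a constant, we may assume that the data are $Q+h_0$ with
$$\|h_0\|_p+\|h_0\|_m\le\nu,\qquad h_0\in Z:=L^q\cap L^m .$$
If $p<d$, then $q\in[p,m]$ can be fixed independently of the data, and $\|h_0\|_q\le\nu$.

### Step 2. Splitting the perturbation

For $(T,a_0)$ near $(1,0)$, set
$$\tau=\log\frac T{T-t},\qquad y=\frac{x-a(t)}{\sqrt{T-t}},\qquad\rho=\frac{(Q+f+g)(\tau,y)}{T-t},$$
where $a(0)=a_0$ and $\sqrt{T-t}\,\dot a=-(\mathcal Vg)_B$. Then (1) holds provided that
$$\begin{aligned}
\partial_\tau f&=Lf+\nabla\cdot F,& F&=f\mathcal Vf+gW+Q\widetilde{\mathcal V}g,\\
\partial_\tau g&=L_0g+\nabla\cdot(g\widetilde{\mathcal V}g)+\nabla\cdot G,& G&=g\mathcal Vf+f\widetilde{\mathcal V}g .
\end{aligned}\tag{13}$$
We take $f(0)=TQ(\sqrt T\,\cdot+a_0)-Q$ and $g(0)=Th_0(\sqrt T\,\cdot+a_0)$.

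We have $X\subset Z$, and $\mathcal V:Z\to L^\infty$ is bounded. So the contraction principle solves (13) locally in $X\times Z$. The solution depends continuously on $(T,a_0)$, is smooth for $\tau>0$, and continues while its norm is bounded. By uniqueness it represents the given solution of (1).

By (10) and $|W|\lesssim\langle y\rangle^{-1}$,
$$\|F\|_X\lesssim\|f\|_X^2+\|g\|_m,\qquad\|G\|_m\lesssim\|f\|_X\|g\|_m.\tag{14}$$
Neither bound involves $\|g\|_q$. This is the purpose of the splitting. We also have $\|G\|_q\le C_q\|f\|_X\|g\|_Z$.

Test the second equation of (13) with $|g|^{r-2}g$ for $r\in\{q,m\}$. Use $\nabla\cdot\widetilde{\mathcal V}g=g$, inequality (12) with $p_1=m$, and Young's inequality. While $\|g\|_m$ is small,
$$\frac12\frac d{d\tau}\|g\|_r^2\le-\Big(1-\frac d{2r}-C\|g\|_m\Big)\|g\|_r^2+C\|G\|_r^2.\tag{15}$$
Thus, while $\|f\|_X+\|g\|_m$ stays below a small fixed constant, the case $r=m$ gives
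$$\|g(\tau)\|_m\le2\nu e^{-\tau/2}.\tag{16}$$
Under the same condition, the case $r=q$ shows that $\|g\|_q$ cannot blow up in finite time.

### Step 3. Choosing $T$ and $a_0$

Let $\zeta(\tau)\in\mathbb R^{d+1}$ be the coordinates of $\mathbf Pf(\tau)$ in the basis $\Lambda Q,\partial_1Q,\dots,\partial_dQ$. In these coordinates,
$$\dot\zeta=\operatorname{diag}(1,\tfrac12,\dots,\tfrac12)\,\zeta+\Pi F.$$
At $(T,a_0)=(1,0)$, the derivatives of $f(0)$ are $\frac12\Lambda Q$ and $\nabla Q$. So $(T,a_0)\mapsto\zeta(0)$ is a local diffeomorphism. We use $\zeta(0)$ as the parameter, in the ball $|\zeta(0)|\le M\nu$. Here $M\ge1$ is fixed below, and $\nu$ is then taken so that $M^2\nu$ is small.

Consider times up to which $|\zeta(\tau)|\le M\nu e^{-\gamma\tau}$. Proposition 4, (14) and (16) give
$$\|f(\tau)\|_X\le CM\nu e^{-\gamma\tau}+C\int_0^\tau\big(1+(\tau-\tau')^{-1/2}\big)e^{-\gamma(\tau-\tau')}\big(\|f(\tau')\|_X^2+\nu e^{-\tau'/2}\big)d\tau'.$$
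By continuity, the smallness needed for (16) persists, the solution continues, and
$$\|f(\tau)\|_X\le C_1M\nu e^{-\gamma\tau},\qquad|\Pi F(\tau)|\le C_2\nu e^{-\gamma\tau},$$
with $C_1,C_2$ independent of $M$.

Fix $M>2C_2$. At the first time when $e^{\gamma\tau}|\zeta|=M\nu$,
$$\frac d{d\tau}\big(e^{\gamma\tau}|\zeta|\big)\ge(M/2-C_2)\nu>0.$$
Suppose such a time existed for every parameter. By this transversality it would depend continuously on the parameter, and it would be $0$ on the boundary sphere. The value of $e^{\gamma\tau}\zeta$ at that time would then define a retraction of the ball onto its boundary, which is impossible.

So for some $(T,a_0)$ with $|T-1|+|a_0|\lesssim\nu$, the solution of (13) is global and
$$\|f(\tau)\|_X+\|g(\tau)\|_m\lesssim N(\tau):=\nu e^{-\gamma\tau}.\tag{17}$$

### Step 4. The stated norms

Put $\varepsilon=f+g$, $V=\mathcal Vf+\widetilde{\mathcal V}g$ and $U=W+V-y/2$. Then
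$$\partial_\tau\varepsilon=\Delta\varepsilon+U\cdot\nabla\varepsilon+(2Q+\varepsilon-1)\varepsilon+V\cdot\nabla Q,\tag{18}$$
and by (10) and (17),
$$\|\varepsilon\|_m+\|\nabla V\|_m\lesssim N,\qquad|V\cdot\nabla Q|\lesssim N\langle y\rangle^{-2-d/m}.$$

*The $L^p$ bound.* We have $\|V\cdot\nabla Q\|_p\lesssim N$ and $\|Q\varepsilon\|_p\le\|Q\|_{4p/3}\|\varepsilon\|_m\lesssim N$. Testing (18) and using (12) gives
$$\frac d{d\tau}\|\varepsilon\|_p\le-\Big(1-\frac d{2p}-CN\Big)\|\varepsilon\|_p+CN.$$
Since $\Lambda Q,\nabla Q\in L^p$, we have $\|\varepsilon(0)\|_p\lesssim\nu$. Hence $\|\varepsilon(\tau)\|_p\lesssim\nu e^{-\gamma'\tau}$.

*The uniform bounds.* Fix $\tau_0\ge\frac14$ and $y_0$. Solve $\dot Y=-U(\tau,Y)$ with $Y(\tau_0)=y_0$. In the variable $y-Y(\tau)$, the drift in (18) becomes $U(\tau,\cdot+Y)-U(\tau,Y)$. By Morrey's inequality this is bounded on the unit ball, uniformly in $\tau_0$ and $y_0$.

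On the cylinder of length $\frac14$ ending at $\tau_0$, the zeroth-order coefficient is bounded in $L^\infty_\tau L^m_y$ and the source is $O(N(\tau_0))$. The local maximum estimate for parabolic equations gives $|\varepsilon|\lesssim N(\tau_0)$ on a smaller cylinder.

Since $V$ is a gradient with divergence $\varepsilon$, we can now alternate interior elliptic estimates for $V$ with interior parabolic estimates for $\varepsilon$. This gives
$$\|\varepsilon(\tau)\|_{W^{k,\infty}}+\|\nabla V(\tau)\|_{W^{k,\infty}}\le C_kN(\tau)\qquad(\tau\ge\tfrac14).$$
In particular $\rho$ blows up exactly at $T$.

*The centre.* Since $1-\frac d{2q}>\frac14$, (15)–(17) give $\|g(\tau)\|_Z\le C_q(\|h_0\|_q+\nu)e^{-\tau/4}$. Integrating the equation for $a$, we find that $a(t)$ has a limit $x_0$ as $t\to T$, and
$$|a(t)-x_0|\le C_q(\|h_0\|_q+\nu)(T-t)^{3/4}.$$

*The case $p<d$.* Here $\|h_0\|_q\le\nu$, so $V$ is bounded. Then (18) is a perturbation of $\partial_\tau-L_0$ by lower-order terms whose coefficients are bounded with all derivatives. Its source is $O(N)$ in every $W^{k,p}$. Parabolic smoothing gives $\|\varepsilon(\tau)\|_{W^{k,p}}\lesssim\nu e^{-\gamma'\tau}$ for $\tau\ge\frac13$.

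Replacing $a(t)$ by $x_0$ shifts $y$ by $O(\nu(T-t)^{1/4})$. This preserves all the bounds, because $\gamma<\frac14$ and $\nabla Q\in W^{k,p}\cap W^{k,\infty}$.

*Undoing Step 1.* Original times $t\ge\frac12$ correspond to $\tau\ge\frac13$. On $[0,\frac14]$, add a constant of size $O(\nu)$ to the curve of Step 1 so that the two curves join. This shift, and the change of blowup time from $1$ to $T$, cost $O(\nu)$ in $L^p$. If $p<d$, the curve of Step 1 is itself $O(\nu)$, by the Hardy–Littlewood–Sobolev inequality. Theorem A follows. ∎

## 6. Proof of Theorem B

**(a)** Let $q=2d/3$, and let $\delta$ be the constant of Theorem A for this exponent. Choose $0\le\chi\in C_c^\infty$ with $\|\chi-Q\|_q<\delta/2$.

The perturbation $\mu^{-2}\chi(\cdot/\mu)$ tends to $0$ in $L^p$ as $\mu\to0$. Rescaling turns the data $Q+\mu^{-2}\chi(\cdot/\mu)$ into $\chi+\mu^2Q(\mu\,\cdot)$, and $\|\mu^2Q(\mu\,\cdot)\|_q\to0$. By Theorem A, the original solution blows up at a time $O(\mu^2)$.

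**(b)** Choose a nonzero even function $0\le\chi\in C_c^\infty$ supported in $\{1<|x|<2,\ |x_1|>|x_2|\}$. The matrix $\Sigma=\nabla\mathcal V\chi(0)$ has diagonal entries
$$\Sigma_{ii}=\frac1{|\mathbb S^{d-1}|}\int\frac{|x|^2-dx_i^2}{|x|^{d+2}}\,\chi\,dx,$$
so $\Sigma_{11}\ne\Sigma_{22}$. Put
$$\varepsilon_n=\frac1n\sum_{j=n+1}^{2n}\chi(2^{-j}\,\cdot).$$
The supports are disjoint, so $\|\varepsilon_n\|_{W^{k,\infty}}\le C_k/n$. Nevertheless $\mathcal V\varepsilon_n(x)\to\Sigma x$ locally uniformly.

*Uniform bounds.* Write $\rho=\rho_n$ and $V=\mathcal V\rho$. Using the Lorentz space $L^{d,1}$, set
$$\Theta(t)=\sum_{j=1}^5\|\nabla^j\rho(t)\|_{L^{d,1}}.$$
By scaling and the triangle inequality, $\Theta(0)\le C$ uniformly in $n$. The kernel of $\mathcal V$ lies in $L^{d/(d-1),\infty}$, so
$$\|\rho\|_{W^{4,\infty}}\lesssim\|\nabla V\|_{W^{4,\infty}}\lesssim\Theta.$$
Differentiating (1) therefore shows that $(\partial_t-\Delta-V\cdot\nabla)\nabla^j\rho$ is $O(\Theta^2)$ in $L^{d,1}$ for $1\le j\le5$.

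Since $\nabla\cdot V=\rho$, the propagator of $\partial_t-\Delta-V\cdot\nabla$ has norm at most $\exp\int\|\rho\|_\infty\,dt$ on each $L^r$. By interpolation the same holds on $L^{d,1}$, up to a constant. Thus
$$\Theta(t)\le Ce^{C\int_0^t\Theta}\Big(1+\int_0^t\Theta^2\Big).$$
Also $\frac d{dt}\|\rho\|_q\le\|\rho\|_\infty\|\rho\|_q$. So the solutions exist, with $\Theta\le C$, on an interval independent of $n$.

Because $V$ is a gradient, $\nabla\cdot(\rho V)=\frac12\Delta|V|^2+\rho^2-|\nabla V|^2$. Hence
$$\partial_tV=\nabla\rho+(V\cdot\nabla)V+\mathcal V(\rho^2-|\nabla V|^2).$$
The gradient of the last term is $O(\Theta^2)$ in $L^\infty$, by the Calderón–Zygmund inequality in $L^{d,1}$.

The solution is even, so $V(t,0)=\partial_tV(t,0)=0$. It follows successively that $V$, $\nabla\partial_tV$ and $\partial_tV$ are bounded on $\{|x|\le2\}$, uniformly in $n$. Differentiating (1) in time then bounds $\partial_t^2\rho_n$ there.

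*Loss of radial symmetry.* Let $\Gamma_n(t)=\rho_n(t,e_1)-\rho_n(t,e_2)$. Then $\Gamma_n(0)=0$, $|\Gamma_n''|\le C$, and
$$\Gamma_n'(0)\to(\Sigma_{11}-\Sigma_{22})\,\partial_1Q(e_1)\ne0.$$
So there are $c,t_0>0$ with $\liminf_n|\Gamma_n(t)|\ge ct$ for $0<t\le t_0$.

Fix such a $t$, and suppose that $\|\rho_n(t)-\mu_n^2Q(\mu_n(\cdot-a_n))\|_\infty\to0$ along a subsequence. The norms $\|\rho_n(t)\|_\infty$ are bounded above and away from zero, and hence so are the $\mu_n$. Evaluating at $\pm a_n$ and using evenness gives $Q(0)-Q(2\mu_na_n)\to0$. Since $Q$ is strictly radially decreasing, $a_n\to0$. But then $\Gamma_n(t)\to0$, a contradiction. ∎
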